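\documentclass[oneside,11pt]{amsart}
\usepackage[a4paper,width=170mm,top=27mm,bottom=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vare}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness beyond scaling for the cubic NLS]
{Uniqueness beyond the scaling threshold for the cubic nonlinear Schr\"odinger equation on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniqueness theory for the cubic nonlinear Schr\"odinger equation (NLS) on $\R^3$ has recently reached the scaling-critical class $C_t\dot H_x^{1/2}$. We show that scaling is not the threshold for uniqueness. For either sign of the nonlinearity and every datum in $H^s$ with $s>1/2$, the strong solution is unique in a range of scaling-supercritical classes. For $s>3/2$ these include $L^4_{t,x}$, the Leray class $L_t^\infty L_x^2\cap L_t^2H_x^1$, and, among solutions whose mass does not increase, $L_t^2L_x^6$. The last two lie half a derivative below scaling. The proof allows a bounded real coefficient in front of the nonlinearity, and in this generality we show that the exponent $4$ is optimal. As an application, we prove that slow blow-up always leaves a singular profile. The main tool is a bound for the distribution function of the difference of two solutions, obtained from the mass inequality and a double Duhamel integral.
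\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the uniqueness of distributional solutions of the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{cnls}
(i\pt_t+\Delta)u=\mu|u|^2u,\qquad u(0)=u_0,
\end{equation}
on $\R^3$, where $\mu=\pm1$ until further notice. The symmetry $u\mapsto\lambda u(\lambda^2t,\lambda x)$ singles out the critical classes $C_t\dot H_x^{1/2}$ and
\begin{equation}\label{serrin}
L_t^qL_x^r\quad\text{with}\quad\frac2q+\frac3r=1,
\end{equation}
such as $L^5_{t,x}$. The local theory of Cazenave and Weissler \cite{CW} produces a strong solution in critical or smaller classes. The equation makes sense under far weaker assumptions, since it only requires $|u|^3$ to be locally integrable. One would like to know how much must be assumed of a distributional solution in order to identify it with the strong one.

This question goes back to Kato \cite{Kato}. Furioli and Terraneo \cite{FT} proved uniqueness for \eqref{cnls} in $C_t\dot H_x^s$ for $1/2<s<1$, and Han and Fang \cite{HF} extended their method to further dimensions and powers. The critical class $C_t\dot H_x^{1/2}$ was settled recently by Luo and Zheng \cite{LZ}, whose paper is the starting point of ours; see \cite{LZ2} for the torus. In these works the difference of two solutions is treated as a perturbation, and the required smallness comes from shortening the time interval. A supercritical norm gives no smallness at fine scales, so such arguments stop at the scaling threshold.

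Conservation laws offer a different route. Struwe \cite{Struwe} showed that smooth solutions of energy-supercritical equations are unique among weak solutions satisfying the energy inequality; see also \cite{MM}. Chen, Holmer and Shen \cite{CHS} obtained uniqueness in $L_t^\infty H_x^1$ for the defocusing energy-critical cubic and quintic equations without this inequality, and Tao \cite{Tao} studied the role of the mass for weak solutions of the mass-critical equation. For \eqref{cnls} the energy class is subcritical, so the energy method does not lead past scaling. We are not aware of an earlier uniqueness theorem for \eqref{cnls} in a supercritical class.

The mass is supercritical, and it is natural to try to use it. Let $u$ be a bounded solution, let $v$ be another solution with the same datum, and put $w=v-u$. Formally,
\begin{equation}\label{formal}
\frac{d}{dt}\|w\|_{L^2}^2\le2\|u\|_{L^\infty}\|w\|_{L^3}^3+4\|u\|_{L^\infty}^2\|w\|_{L^2}^2 .
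\end{equation}
In the corresponding computation for the Navier--Stokes equations the term which is cubic in $w$ cancels, and weak-strong uniqueness follows. Here it survives and has no sign. H\"older's inequality bounds it by $\|w\|_{L^2}\|w\|_{L^4}^2$. For $y=\|w\|_{L^2}^2$ this leads to an inequality of the type $y'\le a(t)\sqrt y$, which does not force $y$ to vanish.

We show that dispersion supplies the missing factor $\sqrt y$. Let $J=[0,T]$. We say that a solution $v$ satisfies the \emph{mass inequality} if
\begin{equation}\label{MI}
\|v(t)\|_{L^2}\le\|v(\tau)\|_{L^2}\quad\text{for $\tau=0$ and a.e. $\tau\in J$, and all }t\in[\tau,T].
\end{equation}
Our main result is the following.

\begin{theorem}\label{main thm}
Let $\mu=\pm1$, $s>\frac12$ and $u_0\in H^s(\R^3)$. Suppose that the strong solution $u\in C(J;H^s)$ of \eqref{cnls} exists on $J$. Let
\[
1\le b<2,\qquad b>\frac4{2s+1},
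\]
and let $v$ be a solution of \eqref{cnls} on $J$ with the same datum. Then $v=u$ on $J$ in each of the following cases:
\begin{itemize}
\item[(i)] $v\in L_t^{4b}L_x^4$;
\item[(ii)] $v\in L_t^\infty L_x^2\cap L_t^{2b}H_x^1$;
\item[(iii)] $v$ satisfies \eqref{MI}, and $v\in L_t^qL_x^r$ with $3<r\le\infty$ and $\dfrac bq+\dfrac3r\le1$.
\end{itemize}
\end{theorem}

Thus the number $2$ in \eqref{serrin} can be lowered for every subcritical datum. For $s>3/2$ we may take $b=1$. Then $u$ is the only solution in $L^4_{t,x}$, the space controlled by the interaction Morawetz estimate \cite{CKSTT1}; here $v$ is not even assumed to have finite mass. It is also the only solution in the Leray class $L_t^\infty L_x^2\cap L_t^2H_x^1$, and the only one in the Strichartz space $L_t^2L_x^6$ which satisfies \eqref{MI}. These two classes scale like data in $L^2$. In the defocusing case $u$ is global for all $s>1/2$ by the theorem of Su and Zhao \cite{SZ}, so $T$ is arbitrary.

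Supercritical norms can remain finite at a singularity. Read backward in time, Theorem \ref{main thm} therefore gives information on blow-up, with no symmetry assumption.

\begin{corollary}\label{cor blowup}
Let $\mu=-1$, and let $v\in C([0,T);H^1)$ be a solution of \eqref{cnls} which blows up at $T<\infty$. Suppose that $\int_0^T\|\nabla v(t)\|_{L^2}^{2b}\,dt<\infty$ for some $1\le b<2$. Then $v(t)$ converges in $L^2$ as $t\to T$, and the limit does not belong to $H^s$ for any $s>\frac2b-\frac12$.
\end{corollary}

For example, if blow-up occurs at the self-similar rate $\|\nabla v(t)\|_{L^2}\lesssim(T-t)^{-1/4}$, then the limit lies in no space $H^s$ with $s>1/2$.

The proof only uses that $\mu$ is real and bounded. For this class of equations we can determine the threshold exactly.

\begin{theorem}\label{thm sharp}
Consider \eqref{cnls} with a real measurable coefficient $\mu=\mu(t,x)$ satisfying $|\mu|\le1$.
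\begin{itemize}
\item[(a)] Let $1\le b<2$, and let $u\in L_t^\infty(L_x^2\cap L_x^3)\cap L_t^{b'}L_x^\infty$ be a solution on $J$. Every solution $v$ with the same datum which satisfies one of \textup{(i)--(iii)} equals $u$.
\item[(b)] For each $\delta\in(0,1)$ there are $T>0$, such a coefficient $\mu$, and a solution $v\not\equiv0$ on $[0,T]$ with $v(0)=0$ and
\[
\|v(t)\|_{L^r}\lesssim t^{-(1+\delta)(\frac12-\frac1r)}\quad(2\le r\le\infty),\qquad
\|\nabla v(t)\|_{L^2}\lesssim t^{-\frac{1+\delta}2}.
\]
\end{itemize}
\end{theorem}

Hence a bounded solution of finite mass is always unique in $L^4_{t,x}$, whereas for $2\le q<4$ even the zero solution need not be unique in $L_t^\infty L_x^2\cap L^q_{t,x}$. Part (b) also shows that the time exponent in the Leray class is optimal, and that for $b=1$ and $r>4$ the mass inequality cannot be removed from (iii).

We point out two limitations. First, our results require $s>1/2$, so they do not contain the theorem of \cite{LZ}. Second, we do not know the optimal exponent for a constant coefficient. For $\mu=-1$ it lies between $7/2$ and $4$. Indeed, Merle, Rapha\"el and Szeftel \cite[Thm. 1.2]{MRS} constructed an $H^1$ solution $v$ on an interval $[t_0,0)$ which satisfies $\|\nabla v(t)\|_{L^2}\sim|t|^{-2/3}$ and concentrates all of its mass at the origin as $t\to0$. Conservation of mass and energy and H\"older's inequality give $\|v(t)\|_{L^q}^q\lesssim|t|^{-2(q-2)/3}$ for $2\le q\le4$. Since $v(t)\rightharpoonup0$, time reversal yields a nonzero solution with zero datum which lies in $L^q_{t,x}$ for $2\le q<7/2$.

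Let us describe the proof of Theorem \ref{main thm}. Write $(i\pt_t+\Delta)w=F$ and $f=\|F\|_{L_x^1}$. Let $g$ be the right-hand side of \eqref{formal}, and let a star denote the maximal function in time. For $\tau<t$ we split
\[
w(t)=A+B,\qquad A=e^{i(t-\tau)\Delta}w(\tau).
\]
The term $A$ was produced before time $\tau$ and has had time to disperse, so it is bounded. The recent term $B$ cannot be estimated in $L^2$ by Strichartz estimates, because $F$ only takes values in $L_x^1$. We use instead the identity
\[
\|B\|_{L^2}^2=\bigl(\|w(t)\|_{L^2}^2-\|w(\tau)\|_{L^2}^2\bigr)-2\re\la B,A\ra .
\]
The bracket is controlled by \eqref{formal}. The inner product is a double Duhamel integral over times $\sigma'<\tau<\sigma$, and in this region the dispersive singularity $(\sigma-\sigma')^{-3/2}$ is integrable. A suitable choice of $\tau$ gives
\[
\int_{|w(t)|>\lambda}|w(t)|^2\,dx\lesssim\frac{f^*(t)^3}{\lambda}+\frac{f^*(t)^2g^*(t)}{\lambda^2}.
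\]
Put $M=\int_Jg\,dt$, which bounds $\|w\|_{L^2}^2$. Integration in $\lambda$ yields
\[
\|w\|_{L^3}^3\lesssim(f^*)^2+Mg^*+M\|w\|_{L^r}^{r/(r-3)} .
\]
The last term is linear in $M$, which is the gain that H\"older's inequality could not provide. The other two terms can be absorbed on a short interval.

Several ingredients come from elsewhere. Measuring the forcing in $L_x^1$, and estimating a double Duhamel integral as a whole, were suggested by \cite{LZ}. The pairing of Duhamel integrals over disjoint time intervals is the device of \cite{CKSTT2}. The space $L^4_{t,x}$ and the line $1/q+3/r=1$ are familiar from the energy equality for the Navier--Stokes equations; see \cite{Lions,Galdi,BC}. The example in Theorem \ref{thm sharp}(b) concentrates on a circle, like the blow-up solutions of \cite{HR,Zwiers}, and is built by a standard adiabatic expansion.

\subsubsection*{Outline of the paper}
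Section \ref{sec:prelim} contains the facts on maximal functions that we need. Section \ref{sec:mass} justifies the mass identities. The bound for the distribution function is proved in Section \ref{sec:double}. We prove the uniqueness statements and Corollary \ref{cor blowup} in Section \ref{sec:main}, and construct the counterexample in Section \ref{sec:example}.

\subsection{Notation}
The symbol $\lesssim$ denotes an inequality up to a constant, which may depend on the fixed exponents. We write $b'$ for the conjugate exponent of $b$, $\|\cdot\|_p$ for the spatial $L^p$ norm, and $\la\phi,\psi\ra=\int\phi\overline\psi$. We set
\[
S(t)=e^{it\Delta},\qquad DF(t)=\int_0^tS(t-\sigma)F(\sigma)\,d\sigma,\qquad N(v)=\mu|v|^2v.
\]
A subscript $\vare$ denotes convolution in $x$ with a standard mollifier. For $3<r<\infty$ we put $m=\frac r{r-3}$ and $\theta=\frac{r-3}{r-2}$, and for $r=\infty$ we put $m=\theta=1$. H\"older's inequality then reads
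\begin{equation}\label{holder}
\|\phi\|_3^3\le\bigl(\|\phi\|_2^2\,\|\phi\|_r^m\bigr)^\theta,\qquad0<\theta\le1.
\end{equation}

A \emph{solution} on $J$ with datum $u_0\in L^2$ is a function $v$ with $|v|^3\in L_t^1(L_x^1+L_x^2)$ such that
\[
v(t)=S(t)u_0-iDN(v)(t)\quad\text{in $H^{-2}$ for all }t\in J.
\]
In particular $v\in C(J;H^{-2})$. In each of the classes considered here, a distributional solution which attains its datum in the sense of distributions is a solution in this sense, after modification on a null set of times. This follows by testing the equation with free Schwartz solutions.

\section{Dispersive and maximal estimates}\label{sec:prelim}

\subsubsection*{The dispersive estimate}
Apart from unitarity on $L^2$, the only property of $S(t)$ used in the proof of Theorem \ref{thm sharp}(a) is
\begin{equation}\label{disp}
\|S(t)\phi\|_\infty\le|t|^{-3/2}\|\phi\|_1 .
\end{equation}

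\subsubsection*{The maximal function in time}
For $0\le f\in L^1(\R)$, let $f^*(t)$ be the supremum of the averages of $f$ over closed intervals containing $t$. Functions defined on $J$ are extended by zero. We recall that
\begin{equation}\label{HL}
|\{f^*>y\}|\le\frac2y\|f\|_{L^1},\qquad\|f^*\|_{L^p}\lesssim\|f\|_{L^p}\quad(1<p\le\infty).
\end{equation}
If $k\ge0$ is nonincreasing on $(0,\infty)$, the layer cake formula gives
\begin{equation}\label{kernel}
\int_0^\infty k(y)f(t\pm y)\,dy\le f^*(t)\int_0^\infty k(y)\,dy .
\end{equation}

\begin{lemma}\label{lem:max}
Let $0\le f\in L^1(\R)$ and $b\ge1$.
\begin{itemize}
\item[(a)] If $0<f^*(t)<\infty$ and $H>0$, then the set of $\tau\in[t-2H,t-H]$ with $f^*(\tau)\le15f^*(t)$ has measure at least $H/2$.
\item[(b)] We have $\|\min\{1,f^*\}^2\|_{L^b}\lesssim\|f\|_{L^b}$.
\item[(c)] If $|J|\le1$ and $0<\kappa<1$, then $\|\min\{1,f^*\}\|_{L^b(J)}\lesssim\|f\|_{L^1}^{\kappa/b}$.
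\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $I=[t-3H,t]$ and $\tau\in[t-2H,t-H]$. An interval which contains $\tau$ and is not contained in $I$ has length at least $H$. Enlarging it to contain $t$ at most triples its length, so $(f\mathbf 1_{\R\setminus I})^*(\tau)\le3f^*(t)$. Moreover $\|f\mathbf 1_I\|_{L^1}\le3Hf^*(t)$. By \eqref{HL}, we have $(f\mathbf 1_I)^*\le12f^*(t)$ outside a set of measure at most $H/2$.

(b) Since $(f^*)^b\le(f^b)^*$, \eqref{HL} gives $|\{f^*>y\}|\le2y^{-b}\|f\|_{L^b}^b$. Thus
\[
\int\min\{1,f^*\}^{2b}\,dt=\int_0^12by^{2b-1}|\{f^*>y\}|\,dy\le4\|f\|_{L^b}^b .
\]

(c) The set $J\cap\{f^*>y\}$ has measure at most $\min\{1,2\|f\|_{L^1}/y\}\le(2\|f\|_{L^1}/y)^\kappa$. Multiply by $by^{b-1}$ and integrate over $0<y<1$.
\end{proof}

\section{The mass estimates}\label{sec:mass}
From now on $\mu$ is real and measurable, with $|\mu|\le1$. If $v$ is a solution, then $v_\vare\in W^{1,1}(J;H^k)$ for every $k$, and
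\begin{equation}\label{moll}
\pt_tv_\vare=i\Delta v_\vare-iN(v)_\vare .
\end{equation}
We first check that the mass inequality is automatic in cases (i) and (ii).

\begin{lemma}\label{lem:cons}
Let $v$ be a solution with datum $u_0\in L^2$. If $v\in L^4_{t,x}$ or $v\in L_t^\infty L_x^2\cap L_t^2H_x^1$, then $\|v(t)\|_2=\|u_0\|_2$ for all $t\in J$.
\end{lemma}

\begin{proof}
Suppose that $v\in L^4_{t,x}$. By \eqref{moll},
\[
\|v_\vare(t)\|_2^2=\|(u_0)_\vare\|_2^2+2\im\int_0^t\la N(v)_\vare,v_\vare\ra\,d\sigma .
\]
As $\vare\to0$ we have $v_\vare\to v$ in $L^4_{t,x}$ and $N(v)_\vare\to N(v)$ in $L^{4/3}_{t,x}$. The integral therefore tends to the real number $\int_0^t\int\mu|v|^4$. Hence $\|v_\vare(t)\|_2\to\|u_0\|_2$, so $v(t)$ lies in $L^2$ and has the stated norm.

Now let $v\in L_t^\infty L_x^2\cap L_t^2H_x^1$. Then $v(t)\in L^2$ for every $t$, by continuity in $H^{-2}$. Also $N(v)\in L^1_{t,x}$, by \eqref{holder} with $r=6$. For $R>0$ and $z\in\C$ put
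\[
\Psi_R(z)=2R^2\Bigl(\sqrt{1+|z|^2/R^2}-1\Bigr),\qquad\Gamma_R(z)=\frac z{\sqrt{1+|z|^2/R^2}} .
\]
The differential of $\Psi_R$ at $z$ is $\zeta\mapsto2\re(\zeta\overline{\Gamma_R(z)})$. Thus \eqref{moll} gives
\[
\int\Psi_R(v_\vare)\,dx\,\Big|_0^t=2\im\int_0^t\Bigl(\la\nabla v_\vare,\nabla(\Gamma_R(v_\vare))\ra+\la N(v)_\vare,\Gamma_R(v_\vare)\ra\Bigr)d\sigma .
\]
The map $\Gamma_R$ and its differential are bounded and continuous. We may therefore let $\vare\to0$ along a sequence for which $v_\vare\to v$ almost everywhere. Since $N(v)\overline{\Gamma_R(v)}$ is real, we obtain
\[
\int\Psi_R(v)\,dx\,\Big|_0^t=2\im\int_0^t\la\nabla v,\nabla(\Gamma_R(v))\ra\,d\sigma .
\]
As $R\to\infty$, we have $0\le\Psi_R(z)\le|z|^2$ and $\Psi_R(z)\to|z|^2$, and the differential of $\Gamma_R$ converges boundedly to the identity. By dominated convergence the left side tends to $\|v(t)\|_2^2-\|u_0\|_2^2$ and the right side tends to $0$.
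\end{proof}

The next lemma is the rigorous form of \eqref{formal}.

\begin{lemma}\label{lem:rel}
Let $u$ be as in Theorem \ref{thm sharp}\textup{(a)}. Let $v$ be a solution with the same datum which satisfies \eqref{MI} and $\|v\|_3^3\in L^b(J)$. Put $w=v-u$ and
\begin{equation}\label{def g}
g=2\|u\|_\infty\|w\|_3^3+4\|u\|_\infty^2\|w\|_2^2 .
\end{equation}
Then $u$ conserves mass, $g\in L^1(J)$, and
\begin{equation}\label{relmass}
\|w(t)\|_2^2\le\|w(\tau)\|_2^2+\int_\tau^tg\,d\sigma\quad\text{for $\tau=0$ and a.e. $\tau\in J$, and all }t\in[\tau,T].
\end{equation}
\end{lemma}

\begin{proof}
Since $\|u\|_4^4\le\|u\|_\infty\|u\|_3^3$, Lemma \ref{lem:cons} applies to $u$. The integrability of $g$ follows from H\"older's inequality and $b'>2$. By \eqref{moll},
\[
\frac d{dt}\la v_\vare,u_\vare\ra=-i\la N(v)_\vare,u_\vare\ra+i\la v_\vare,N(u)_\vare\ra .
\]
The right side is dominated by $\|v\|_3^3\|u\|_\infty+\|v\|_2\|u\|_2\|u\|_\infty^2\in L^1(J)$. Letting $\vare\to0$ and taking real parts, we find
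\[
\re\la v,u\ra\Big|_\tau^t=\int_\tau^t\!\!\int\mu\,(|v|^2-|u|^2)\im(w\overline u)\,dx\,d\sigma .
\]
The integrand is at most $|u||w|^3+2|u|^2|w|^2$ in absolute value. Now expand $\|w\|_2^2=\|v\|_2^2+\|u\|_2^2-2\re\la v,u\ra$ and use \eqref{MI}.
\end{proof}

\section{Estimates from the double Duhamel integral}\label{sec:double}
This section is linear. We assume that
\begin{equation}\label{setting}
F\in L^1(J\times\R^3),\qquad w=-iDF,\qquad w\text{ satisfies \eqref{relmass} for some }0\le g\in L^1(J).
\end{equation}
We put $f(t)=\|F(t)\|_1$ and $M=\int_Jg\,dt$. Since $w(0)=0$, we have $\|w(t)\|_2^2\le M$ on $J$. The following lemma is the key estimate of the paper.

\begin{lemma}\label{lem:key}
Assume \eqref{setting}, and let $t\in J$ be a time at which $f^*$ and $g^*$ are finite. Then for all $\lambda>0$,
\[
\int_{|w(t)|>\lambda}|w(t)|^2\,dx\lesssim\frac{f^*(t)^3}\lambda+\frac{f^*(t)^2g^*(t)}{\lambda^2}.
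\]
\end{lemma}

\begin{proof}
If $f^*(t)=0$, then $F=0$ and $w=0$. Otherwise set $H=(6f^*(t)/\lambda)^2$. Extend $w$ by zero to negative times, so that \eqref{relmass} also holds for every $\tau<0$. By Lemma \ref{lem:max}(a), we can choose $\tau\in[t-2H,t-H]$ such that \eqref{relmass} holds and
\begin{equation}\label{goodtau}
f^*(\tau)\le15f^*(t).
\end{equation}
Write $w(t)=A+B$, where
\[
A=S(t-\tau)w(\tau),\qquad B=-i\int_\tau^tS(t-\sigma)F(\sigma)\,d\sigma .
\]
Both $A$ and $B=w(t)-A$ belong to $L^2$. For $\sigma>\tau$, \eqref{disp} gives
\begin{equation}\label{past}
\|S(\sigma-\tau)w(\tau)\|_\infty\le\int_{-\infty}^\tau\frac{f(\sigma')}{(\sigma-\sigma')^{3/2}}\,d\sigma' .
\end{equation}
Take $\sigma=t$ and apply \eqref{kernel} at the point $t$ with $k(y)=\max\{y,H\}^{-3/2}$. This yields
\[
\|A\|_\infty\le3H^{-1/2}f^*(t)=\frac\lambda2 .
\]
Hence $|w(t)|\le2|B|$ wherever $|w(t)|>\lambda$, and it remains to bound $\|B\|_2^2$.

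Apply \eqref{kernel} to \eqref{past} again, now at the point $\tau$ and with $k(y)=(\sigma-\tau+y)^{-3/2}$. We get
\[
\|S(\sigma-\tau)w(\tau)\|_\infty\le2(\sigma-\tau)^{-1/2}f^*(\tau).
\]
The integral defining $B$ converges in $H^{-2}$, so it can be paired with $A_\vare\in H^2$. Mollification commutes with $S$ and does not increase the $L^\infty$ norm. Therefore
\begin{align*}
|\la B,A_\vare\ra|&=\Bigl|\int_\tau^t\bigl\la F(\sigma),(S(\sigma-\tau)w(\tau))_\vare\bigr\ra\,d\sigma\Bigr|\\
&\le2f^*(\tau)\int_\tau^t\frac{f(\sigma)}{(\sigma-\tau)^{1/2}}\,d\sigma\le4(t-\tau)^{1/2}f^*(\tau)^2,
\end{align*}
where the last step uses \eqref{kernel} once more. Letting $\vare\to0$ gives the same bound for $|\la B,A\ra|$. Since $\|A\|_2=\|w(\tau)\|_2$, we conclude from \eqref{relmass} and \eqref{goodtau} that
\begin{align*}
\|B\|_2^2&=\|w(t)\|_2^2-\|w(\tau)\|_2^2-2\re\la B,A\ra\\
&\le\int_\tau^tg\,d\sigma+8(t-\tau)^{1/2}f^*(\tau)^2\lesssim Hg^*(t)+H^{1/2}f^*(t)^2 .
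\end{align*}
Inserting the value of $H$ completes the proof.
\end{proof}

Integration over the levels $\lambda$ gives our replacement for H\"older's inequality.

\begin{lemma}\label{lem:L3}
Assume \eqref{setting} and let $3<r\le\infty$. Then for a.e. $t\in J$ with $w(t)\in L^r$,
\[
\|w(t)\|_3^3\lesssim f^*(t)^2+Mg^*(t)+M\|w(t)\|_r^m .
\]
The implicit constant depends only on $r$.
\end{lemma}

\begin{proof}
Fix $t$ as in Lemma \ref{lem:key}, and write $\phi=f^*(t)$ and $Z=\|w(t)\|_r^m$. We may assume $w(t)\ne0$, so that $\phi$, $Z$ and $M$ are positive. By \eqref{holder},
\[
\|w(t)\|_3^3\le(MZ)^\theta\le1+MZ .
\]
This proves the lemma if $r=\infty$ or $\phi\ge1$. Let $r<\infty$ and $\phi<1$. We have
\[
\|w(t)\|_3^3=\int_0^\infty\omega(\lambda)\,d\lambda,\qquad\omega(\lambda)=\int_{|w(t)|>\lambda}|w(t)|^2\,dx .
\]
Set $\lambda_1=\phi^2/M$ and $\lambda_2=Z\phi^{-2/(r-3)}$. Since $\omega\le M$, the range $\lambda\le\lambda_1$ contributes at most $\phi^2$. The range $\lambda\ge\lambda_2$ contributes at most
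\[
\int_{|w(t)|>\lambda_2}|w(t)|^3\,dx\le\lambda_2^{3-r}\|w(t)\|_r^r=(Z/\lambda_2)^{r-3}=\phi^2 .
\]
If $\lambda_1<\lambda_2$, Lemma \ref{lem:key} gives
\[
\int_{\lambda_1}^{\lambda_2}\omega(\lambda)\,d\lambda\lesssim\phi^3\log\frac{\lambda_2}{\lambda_1}+\frac{\phi^2g^*(t)}{\lambda_1}
=\phi^3\log\Bigl(MZ\phi^{-2-\frac2{r-3}}\Bigr)+Mg^*(t).
\]
The logarithm is $\lesssim MZ+\phi^{-1}$. As $\phi<1$, the first term is $\lesssim MZ+\phi^2$.
\end{proof}

\section{Proof of Theorem \ref{main thm}}\label{sec:main}
We prove the statement for a general coefficient first and then specialize.

\begin{proof}[Proof of Theorem \ref{thm sharp}\textup{(a)}]
By Lemma \ref{lem:cons}, case (i) is contained in (iii) with $(q,r)=(4b,4)$, and case (ii) is contained in (iii) with $(q,r)=(2b,6)$. We therefore assume (iii).

Since $q\ge bm$, we have $\|v\|_r^m\in L^b(J)$. By \eqref{holder} and \eqref{MI}, also $\|v\|_3^3\in L^b(J)$. For $u$ we have
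\[
\|u\|_r^m\le\|u\|_\infty\|u\|_3^{m-1},\qquad\|u\|_4^4\le\|u\|_\infty\|u\|_3^3,
\]
and both right-hand sides lie in $L^{b'}(J)\subset L^b(J)$. Put $w=v-u$ and
\[
X=\|w\|_3^3\in L^b(J),\qquad Z=\|w\|_r^m\in L^b(J),\qquad K=\|u\|_4^2\in L^{2b}(J).
\]

We first show that $w=0$ on $I=[0,T_0]$ for some small $T_0\le\min\{1,T\}$. All functions of time are now restricted to $I$ and extended by zero. By Lemma \ref{lem:rel}, the assumption \eqref{setting} holds on $I$ with $F=N(v)-N(u)$ and with $g$ given by \eqref{def g}. Note that $M=\int_Ig\,dt$ tends to $0$ with $T_0$. From $|F|\lesssim|w|^3+|u|^2|w|$ we obtain
\begin{equation}\label{fbound}
f\lesssim X+M^{1/2}K .
\end{equation}

Let $0<\eta<1$ and split $X=X_1+X_2$, where $X_1=X\mathbf 1_{\{X\le\eta\}}$. At a time where $X>\eta$, \eqref{holder} gives $MZ\ge X^{1/\theta}\ge\eta^{1/\theta-1}X$. Thus
\begin{equation}\label{X2}
X_2\le\eta^{1-1/\theta}MZ .
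\end{equation}
For $X_1$ we use Lemma \ref{lem:L3} and \eqref{fbound}. Since $X_1\le1$, each term on the right may be truncated at height $1$. Hence, almost everywhere on $I$,
\begin{equation}\label{X1}
X_1\lesssim(X_1^*)^2+\min\{1,X_2^*\}^2+M(K^*)^2+\min\{1,Mg^*\}+MZ .
\end{equation}
We estimate these terms in $L^b(I)$. By \eqref{HL} with $p=2b$,
\[
\|(X_1^*)^2\|_{L^b}\lesssim\|X_1^2\|_{L^b}\le\eta\|X_1\|_{L^b},\qquad\|M(K^*)^2\|_{L^b}\lesssim M\|K\|_{L^{2b}(I)}^2 .
\]
Because $b<2$, we can fix $\kappa\in(b/2,1)$. Since $\|Mg\|_{L^1}=M^2$, Lemma \ref{lem:max} gives
\[
\|\min\{1,X_2^*\}^2\|_{L^b}\lesssim\|X_2\|_{L^b},\qquad\|\min\{1,Mg^*\}\|_{L^b(I)}\lesssim M^{2\kappa/b}.
\]
The implicit constants in these bounds do not depend on $\eta$ or $T_0$. Fix $\eta$ so small that the first term in \eqref{X1} can be absorbed. Together with \eqref{X2}, this gives
\[
\|X\|_{L^b(I)}\lesssim\Bigl(\|Z\|_{L^b(I)}+\|K\|_{L^{2b}(I)}^2+M^{\frac{2\kappa}b-1}\Bigr)M .
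\]
The bracket tends to $0$ with $T_0$. On the other hand, \eqref{def g} implies
\[
M\le2\|u\|_{L_t^{b'}L_x^\infty(J)}\|X\|_{L^b(I)}+4\|u\|_{L_t^2L_x^\infty(I)}^2M .
\]
It follows that $M\le M/2$ for small $T_0$. Hence $M=0$, and $w=0$ on $I$.

Finally, let $\tau$ be the largest time in $J$ such that $v=u$ on $[0,\tau]$. It exists because both solutions are continuous in $H^{-2}$. For $t\ge\tau$ we have
\[
\|v(t)\|_2\le\|u_0\|_2=\|u(\tau)\|_2=\|v(\tau)\|_2 .
\]
So \eqref{MI} holds with $\tau$ as the initial time. If $\tau<T$, the argument above shows that $v=u$ beyond $\tau$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
By the local theory \cite{CW,Kato}, the strong solution belongs to $L_t^pW_x^{s,\rho}(J)$ whenever $\frac2p+\frac3\rho=\frac32$ and $2<p\le\infty$. Take $p=b'$. Then $\frac3\rho=\frac2b-\frac12$, which is less than $s$ because $b>\frac4{2s+1}$. The Sobolev embedding gives
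\begin{equation}\label{strong}
u\in L_t^{b'}L_x^\infty\cap L_t^\infty(L_x^2\cap L_x^3),
\end{equation}
and Theorem \ref{thm sharp}(a) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor blowup}]
By conservation of mass and \eqref{holder} with $r=6$, we have $|v|^3\in L^1_{t,x}$. Duhamel's formula thus extends $v$ to a solution on $[0,T]$. Lemma \ref{lem:cons} shows that the mass is conserved up to and including $T$. Hence $v(t)\to v(T)$ strongly in $L^2$.

Suppose that $v(T)\in H^s$ with $s>\frac2b-\frac12$. Then $s>\frac12$ and $b>\frac4{2s+1}$. The function $\overline{v(T-t)}$ is a solution satisfying (ii). By Theorem \ref{main thm}, it agrees for small $t$ with the strong solution with datum $\overline{v(T)}$. By \eqref{strong}, $v\in L_t^2L_x^\infty$ on some interval $[t_0,T]$. For $t_0\le t<T$,
\[
\|\nabla v(t)\|_2\le\|\nabla v(t_0)\|_2+3\int_{t_0}^t\|v\|_\infty^2\|\nabla v\|_2\,d\sigma .
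\]
Gronwall's inequality shows that $v$ stays bounded in $H^1$, which contradicts blow-up.
\end{proof}

\section{Proof of Theorem \ref{thm sharp}(b)}\label{sec:example}
We construct a bound state in a thin potential well around a circle. The width of the well tends to zero with $t$, slightly faster than $\sqrt t$. Fix $\delta\in(0,1)$ and put
\[
\ell(t)=t^{\frac{1+\delta}2},\qquad\gamma(t)=-\delta^{-1}t^{-\delta},\qquad\text{so that}\quad\gamma'=\ell^{-2},\quad\ell^2/t=t^\delta .
\]

\begin{proof}[Proof of Theorem \ref{thm sharp}\textup{(b)}]
\emph{Step 1: the planar profile.} Let $Q>0$ be a smooth radial function on $\R^2$ which equals the Bessel function $K_0(|y|)$ for $|y|\ge1$. Then $Q$ is a Schwartz function, and $W=(\Delta Q-Q)/Q$ is real, smooth and supported in $|y|\le1$. The operator $\mathcal L=-\Delta+1+W$ has essential spectrum $[1,\infty)$ and annihilates the positive function $Q$. Its kernel is therefore $\C Q$. If $G$ is a Schwartz function with $\la G,Q\ra=0$, the equation $\mathcal LP=G$ has a solution $P\in H^2$. This solution is smooth, and it is a Schwartz function because $P=(1-\Delta)^{-1}(G-WP)$.

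Let $\Lambda_k=k\delta-\frac{1+\delta}2(1+y\cdot\nabla)$. In two dimensions $\la(1+y\cdot\nabla)Q,Q\ra=0$, so
\begin{equation}\label{solv}
\la\Lambda_kQ,Q\ra=k\delta\|Q\|_2^2 .
\end{equation}
We define Schwartz functions $P_0=Q,P_1,P_2,\dots$ such that
\begin{equation}\label{hier}
\la\Lambda_kP_k,Q\ra=0,\qquad\mathcal LP_{k+1}=i\Lambda_kP_k\qquad(k\ge0).
\end{equation}
The first condition holds for $k=0$ by \eqref{solv}. If it holds for some $k$, the second equation can be solved. By \eqref{solv}, we can then add a complex multiple of $Q$ to $P_{k+1}$ so that the first condition holds for $k+1$.

Fix $n$ with $(n+1)\delta\ge3$. For $\xi\in\R^2$ set
\[
V(t,\xi)=\ell^{-2}W(\xi/\ell),\qquad\psi(t,\xi)=\ell^{-1}e^{i\gamma}\sum_{k=0}^nt^{k\delta}P_k(\xi/\ell).
\]
Direct differentiation gives
\[
(i\pt_t+\Delta_\xi-V)\bigl[\ell^{-1}e^{i\gamma}t^{k\delta}P_k(\xi/\ell)\bigr]
=\ell^{-3}e^{i\gamma}\bigl[-t^{k\delta}\mathcal LP_k+it^{(k+1)\delta}\Lambda_kP_k\bigr](\xi/\ell).
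\]
By \eqref{hier} the sum over $k$ telescopes, and
\begin{equation}\label{planar}
(i\pt_t+\Delta_\xi-V)\psi=i\ell^{-3}e^{i\gamma}t^{(n+1)\delta}(\Lambda_nP_n)(\xi/\ell).
\end{equation}

\emph{Step 2: the approximate solution on $\R^3$.} Let $\rho=(x_1^2+x_2^2)^{1/2}$ and $\xi=(\rho-1,x_3)$. Take $T<1$ with $\ell(T)\le\frac14$, and regard $V$ as a function on $(0,T]\times\R^3$. Let $\zeta\in C_c^\infty(\{|\xi|<\frac12\})$ equal $1$ for $|\xi|\le\frac14$, and define
\[
U=\rho^{-1/2}e^{it/4}\zeta(\xi)\psi(t,\xi).
\]
For a function $\phi$ of $\xi$ we have $\Delta(\rho^{-1/2}\phi)=\rho^{-1/2}(\Delta_\xi+\frac1{4\rho^2})\phi$. The error $E=(i\pt_t+\Delta-V)U$ is therefore
\[
E=\rho^{-1/2}e^{it/4}\Bigl(\zeta(i\pt_t+\Delta_\xi-V)\psi+\tfrac14(\rho^{-2}-1)\zeta\psi+[\Delta_\xi,\zeta]\psi\Bigr).
\]
By \eqref{planar}, the first term has $L^2$ norm $\lesssim\ell^{-2}t^3\le\ell$. The second has $L^2$ norm $\lesssim\ell$, since $|\rho^{-2}-1|\lesssim|\xi|$ on the support of $\zeta$. The third is smaller than any power of $\ell$, since the $P_k$ are Schwartz functions. A time derivative of any of these terms costs at most a factor $\lesssim1+t^{-1}+\gamma'\lesssim\ell^{-2}$. Consequently
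\begin{equation}\label{err}
\|E(t)\|_2\lesssim\ell,\qquad\|\pt_tE(t)\|_2\lesssim\ell^{-1}.
\end{equation}

\emph{Step 3: the exact solution.} For $0<\sigma<T$, let $z_\sigma$ be the smooth solution on $[\sigma,T]$ of
\[
(i\pt_t+\Delta-V)z_\sigma=-E,\qquad z_\sigma(\sigma)=0 .
\]
As $V$ is real, \eqref{err} gives $\|z_\sigma(t)\|_2\lesssim t\ell(t)$. The function $\pt_tz_\sigma$ solves the same equation with right-hand side $(\pt_tV)z_\sigma-\pt_tE$, and $\|\pt_tz_\sigma(\sigma)\|_2=\|E(\sigma)\|_2$. Since $\|\pt_tV\|_\infty\lesssim t^{-1}\ell^{-2}$ and $\delta<1$,
\[
\|\pt_tz_\sigma(t)\|_2\lesssim\ell(\sigma)+\int_0^t\ell(t')^{-1}\,dt'\lesssim1 .
\]
The equation then yields $\|\Delta z_\sigma(t)\|_2\lesssim1+t/\ell+\ell\lesssim1$. For $\sigma'<\sigma\le t$ we have
\[
\|z_\sigma(t)-z_{\sigma'}(t)\|_2=\|z_{\sigma'}(\sigma)\|_2\lesssim\sigma .
\]
Hence $z_\sigma$ converges as $\sigma\to0$ to a function $z$ with
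\[
\|z(t)\|_2\lesssim t\ell,\qquad\|z(t)\|_{H^2}+\|z(t)\|_\infty\lesssim1 .
\]
The function $v=U+z$ solves $(i\pt_t+\Delta)v=Vv$ on $(0,T]$.

\emph{Step 4: the coefficient.} On the support of $V$ we have $|\xi|\le\ell$. There $|U|\gtrsim\ell^{-1}$ for small $t$, because $Q>0$. After shrinking $T$ we thus have $|V|\le C_0|v|^2$ everywhere, for some constant $C_0$. Replace $v$ by $C_0^{1/2}v$, and define $\mu=V/|v|^2$ where $V\ne0$ and $\mu=0$ elsewhere. Then $\mu$ is real, $|\mu|\le1$, and $v$ is a nonzero solution of $(i\pt_t+\Delta)v=\mu|v|^2v$ for $t>0$.

The formula for $U$ and the bounds for $z$ give
\[
\|v(t)\|_r\lesssim\ell^{\frac2r-1}\quad(2\le r\le\infty),\qquad\|\nabla v(t)\|_2\lesssim\ell^{-1}.
\]
These are the estimates in the theorem. In particular, $\|v(t)\|_3^3\lesssim\ell^{-1}$ is integrable. Finally, $\|U(t)\|_1\lesssim\ell$ and $\|z(t)\|_2\to0$, so $v(t)\to0$ in $H^{-2}$ as $t\to0$. Letting the initial time tend to $0$ in Duhamel's formula shows that $v$ is a solution on $[0,T]$ with datum $0$.
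\end{proof}

\section{AI disclosure}
This paper, including its proofs, was produced by an AI system. It has not been checked by a human referee.

\end{document}
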